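\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Moser--Trudinger functional with prescribed center of mass]{Uniqueness for the Moser--Trudinger Functional with Prescribed Center of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $\frac12\le\alpha<1$ the Moser--Trudinger functional $J_\alpha$ on $S^2$ has exactly one critical point with any prescribed center of mass. This critical point is axially symmetric and minimizing. This answers the symmetry and uniqueness questions of Chang and Gui. We also prove Lin's conjecture on the spherical Onsager vortex for solutions that have a nontrivial rotational symmetry about the axis.
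\end{abstract}
\maketitle

\section{Introduction}
Let $S^2\subset\RR^3$ be the unit sphere and $d\omega$ its area measure divided by $4\pi$. For $\alpha>0$ and $a\in\RR^3$ with $|a|<1$, put
$$J_\alpha(u)=\frac\alpha4\int_{S^2}|\nabla u|^2d\omega+\int_{S^2}u\,d\omega-\ln\int_{S^2}e^ud\omega,$$
$$\MM_a=\Big\{u\in H^1(S^2):\ \int_{S^2}e^ud\omega=1,\ \int_{S^2}xe^ud\omega=a\Big\}.$$
A function $u\in\MM_a$ is a critical point of $J_\alpha$ on $\MM_a$ when, for some multiplier $\beta\in\RR^3$,
\begin{equation}\label{EL}
\frac\alpha2\Delta u+\big(1-\beta\cdot(x-a)\big)e^u-1=0\quad\text{on }S^2.
\end{equation}
Such functions are smooth.

For $a=0$ the multiplier vanishes and \eqref{EL} is the mean field equation. Chang and Yang \cite{CY} conjectured that $\inf_{\MM_0}J_\alpha=0$ for $\alpha\ge\frac12$. After the work in \cite{FFGG,GW,Lin1,GL}, Gui and Moradifam \cite{GM} proved that $0$ is the only critical point in this range. Shi, Sun, Tian and Wei \cite{SSTW} treated even solutions down to $\alpha=\frac14$. Recent progress on smaller $\alpha$ and on higher dimensions can be found in \cite{GM2,GLWY}.

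All of this concerns $a=0$. The problem for general $a$ was introduced by Chang and Gui \cite{CG}. They proved that $J_{2/3}\ge\frac12\ln(1-|a|^2)$ on $\MM_a$, with an explicit extremal for each $a$. For the other values $\alpha\in(\frac12,1)$ they left open whether the minimizer on $\MM_a$ is always axially symmetric, and whether it is unique. We answer both questions, for all critical points and including the endpoint $\alpha=\frac12$.

\begin{thm}\label{T1}
Let $\frac12\le\alpha<1$ and $|a|<1$. Then $J_\alpha$ has exactly one critical point $u_{\alpha,a}$ on $\MM_a$. It is a function of $a\cdot x$, and
$$J_\alpha(u)>J_\alpha(u_{\alpha,a})\quad\text{for all }u\in\MM_a\setminus\{u_{\alpha,a}\}.$$
\end{thm}

The multiplier in \eqref{EL} is not prescribed, so two critical points on $\MM_a$ need not solve the same equation. Write $\lambda=2/\alpha$. After a rotation, every critical point solves
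\begin{equation}\label{Pb}
\Delta u=\lambda(1-\rho),\qquad\rho=\frac{(1-bx_3)e^u}{\int_{S^2}(1-bx_3)e^ud\omega},
\end{equation}
for some $b\in[0,1)$. The main task is to show that $a$ determines $b$.

\begin{thm}\label{T2}
Let $2<\lambda\le4$. For each $b\in[0,1)$, equation \eqref{Pb} has exactly one solution with $\int_{S^2}e^ud\omega=1$. It depends only on $x_3$, and its center of mass is $(0,0,r(b))$, where $r$ is a real analytic bijection of $[0,1)$ onto itself with $r'>0$.
\end{thm}

We follow the plan of \cite{SSTW}. A count of the nodal set turns a critical point of $u$ into a reflection symmetry. An integral identity for a Killing field then gives axial symmetry, and the axially symmetric problem is handled by integrability conditions and a spectral gap. We use the nodal count in the following form, where $g^+=\max(g,0)$.

\begin{lem}\label{count}
Let $g$ be smooth with $g^+\not\equiv0$, and let $U_1\not\equiv U_2$ be smooth solutions of $\Delta U+e^U=2+g$ on $S^2$. Let $k_1,\dots,k_N$ be the orders of the zeros of $U_1-U_2$ that have order at least two. Then
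$$\sum_{j=1}^N(k_j-1)<\int_{S^2}g^+d\omega .$$
\end{lem}

For $g\ge0$ this is the bound obtained from Euler's formula and the Sphere Covering Inequality of \cite{GM} on each nodal disc. When $g$ changes sign, the singular version in \cite{BGJM} plays the same role. We give a direct proof that treats all nodal domains at once. The symmetry in Theorem \ref{T2} is thus close to the results of \cite{GM,BGJM}, and for $\lambda\ge3$ it already follows from \cite{GM}. The main new point is the inequality $r'>0$.

\begin{rem}
The bound $\alpha\ge\frac12$ is optimal. For $a=0$ there are nonzero critical points when $\frac13<\alpha<\frac12$; see \cite{Lin2} and \cite[Section 6]{SSTW}.
\end{rem}

If one prescribes the center of mass of the vorticity $\rho$ instead of that of $e^u$, the multiplier appears in the exponent. This gives the equation of the spherical Onsager vortex,
\begin{equation}\label{Ons}
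\Delta u=\lambda\Big(1-\frac{e^{u+\gamma x_3}}{\int_{S^2}e^{u+\gamma x_3}d\omega}\Big).
\end{equation}
Lin \cite{Lin1} conjectured that every solution is axially symmetric when $\gamma>0$ and $\lambda\le4$. He proved this for $\lambda<2$, and for $\lambda$ slightly above $2$ in a range depending on $\gamma$. The papers \cite{GM,BGJM} cover $2<\lambda\le4$ for a bounded range of $\gamma$. We do not settle this conjecture, but we can remove the restriction on $\gamma$ under a discrete symmetry.

\begin{thm}\label{T3}
Let $m\ge2$ be an integer, $2<\lambda\le2m$ and $\gamma\in\RR$. A solution of \eqref{Ons} that is invariant under the rotation by $2\pi/m$ about the $x_3$ axis depends only on $x_3$.
\end{thm}

\section{Preliminaries}
Integrals without a domain are over $S^2$ with respect to $d\omega$. The Killing fields are $X_i=e_i\times x$, so that $X_3=x_1\partial_2-x_2\partial_1$.

We use two standard facts. First, a smooth solution $w\not\equiv0$ of $\Delta w+cw=0$ with smooth $c$ vanishes to finite order at each point. In a conformal coordinate $z$ centered at a zero of order $k$, its Taylor expansion begins with $\operatorname{Re}(Az^k)$, where $A\ne0$ \cite{Be}. In particular, zeros of order at least two are isolated. Second, for $\alpha>\frac12$ and $|a|<1$ the infimum of $J_\alpha$ on $\MM_a$ is attained. This follows from Aubin's improved Moser--Trudinger inequality; see \cite{Au,CG}.

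\begin{proof}[Proof of Lemma \ref{count}]
Let $w=U_1-U_2$ and
$$E=e^{-(U_1+U_2)/2}|\nabla w|^2+4\Big(\cosh\frac w2-1\Big).$$
The zeros of $E$ are the $N$ points in the statement. Elsewhere let $\theta\in[0,1]$ be the ratio of the first term to $E$.

Write the round metric locally as $e^{2\phi}|dz|^2$. Put $s=\frac12(U_1+U_2)+2\phi$ and $\hat g=ge^{2\phi}$. Then
$$4w_{z\bar z}=-2e^s\sinh\frac w2,\qquad 4s_{z\bar z}=\hat g-e^s\cosh\frac w2,$$
and the first term of $E$ is $4e^{-s}|w_z|^2$. The difference $q=w_{zz}-s_zw_z$ of the Schwarzian differentials of the two solutions satisfies
$$4q_{\bar z}=-\hat gw_z,\qquad E_z=4e^{-s}qw_{\bar z}.$$
Hence $E_{z\bar z}=4e^{-s}|q|^2-\hat ge^{-s}|w_z|^2$, and
$$4(\ln E)_{z\bar z}=\frac{16e^{-s}|q|^2}{E}(1-\theta)-\hat g\theta .$$
Thus $\Delta\ln E\ge-g\theta$ where $E>0$.

At the $j$th zero, the Taylor expansion of $E$ begins with a positive multiple of $|z|^{2k_j-2}$. So the flux of $\nabla\ln E$ out of a small disc about this point tends to $4\pi(k_j-1)$. Integration over the complement of these discs gives
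$$\sum_j(k_j-1)\le\int g\theta\le\int g^+\theta .$$
Finally, $\theta<1$ on the dense open set $\{w\ne0\}$.
\end{proof}

\section{Integrability conditions for \eqref{EL}}
From now until the end of Section 5 we assume $2<\lambda\le4$. We start from the identities of Kazdan and Warner \cite{KW}.

\begin{lem}\label{kw}
If $K$ and $u$ are smooth and $\Delta u=\lambda(1-Ke^u)$, then for $i=1,2,3$
$$\int e^uX_iK=0,\qquad\int e^u\,\nabla K\cdot\nabla x_i=(2-\lambda)\int Ke^ux_i .$$
\end{lem}
\begin{proof}
The Dirichlet integral is conformally invariant, so $\int\Delta u\,Yu=0$ for every conformal vector field $Y$. This means that
$$\int Yu=\int K\,Y(e^u)=-\int e^u(YK+K\operatorname{div}Y).$$
For $Y=X_i$, both $\int Yu$ and $\operatorname{div}Y$ vanish. For $Y=\nabla x_i$, we have $\operatorname{div}Y=-2x_i$ and $\int Yu=-\int x_i\Delta u=\lambda\int Ke^ux_i$.
\end{proof}

\begin{lem}\label{mult}
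\textup{(i)} Let $u\in\MM_a$ solve \eqref{EL}, where $a=(0,0,r)$ and $r\ge0$. Then $u$ solves \eqref{Pb} for some $b$ with
\begin{equation}\label{bbound}
0\le b\le\frac{2r}{1+r^2}<1 .
\end{equation}
\textup{(ii)} Let $u$ solve \eqref{Pb} with $0\le b<1$ and $\int e^u=1$. Then its center of mass $a$ lies on the $x_3$ axis, and $u$ is a critical point of $J_\alpha$ on $\MM_a$. If $b=0$, then $a=0$.
\end{lem}
\begin{proof}
(i) Take $K=1-\beta\cdot(x-a)$. The first identity of Lemma \ref{kw} gives $\beta\times a=0$. So $\beta=(0,0,\beta_3)$, after a rotation if $a=0$. Let $v=\int(x_3-r)^2e^u$, so that $0<v<1-r^2$. The second identity with $i=3$ reads $\beta_3(1-r^2-v)=(\lambda-2)(r-\beta_3v)$, that is,
$$\beta_3\big(1-r^2+(\lambda-3)v\big)=(\lambda-2)r .$$
The bracket is at least $\min(1,\lambda-2)(1-r^2)$. Hence $0\le\beta_3\le2r/(1-r^2)$. Now $K=(1+\beta_3r)(1-bx_3)$ with $b=\beta_3/(1+\beta_3r)$, and \eqref{bbound} follows.

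(ii) If $b>0$, the first identity gives $a_1=a_2=0$. If $b=0$, the second gives $a=0$. In both cases \eqref{EL} holds with $\beta=(0,0,b/(1-ba_3))$.
\end{proof}

\section{Symmetry of solutions of \eqref{Pb}}
Let $u$ solve \eqref{Pb} with $0\le b<1$. A direct computation shows that $U=\ln(\lambda\rho)$ satisfies
$$\Delta U+e^U=2+g,\qquad g=\lambda-3+\frac{1-b^2}{(1-bx_3)^2}.$$
The last term is positive and has mean one. Therefore
\begin{equation}\label{gplus}
0<\lambda-2\le\int g^+\le\max(\lambda-3,0)+1\le2 .
\end{equation}
Call a plane \emph{vertical} if it contains the $x_3$ axis.

\begin{lem}\label{refl}
Let $\Pi$ be a vertical plane. If the derivative of $u$ normal to $\Pi$ vanishes at some point of the circle $C=\Pi\cap S^2$, then $u$ is symmetric about $\Pi$.
\end{lem}
\begin{proof}
Let $U^*$ be the reflection of $U$ in $\Pi$, and suppose $w=U-U^*\not\equiv0$. Since $w=0$ on $C$, every zero of the normal derivative $\partial_nw=2\partial_nu$ on $C$ is a zero of $w$ of order at least two. Let $p$ be one of them, of order $k$.

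Take a stereographic coordinate centered at $p$ in which $C$ is the real axis. The leading term of $w$ is a multiple of $\operatorname{Im}z^k$. If $k=2$, then $\partial_nw$ changes sign at $p$, so it has another zero on $C$. Thus $\sum_j(k_j-1)\ge2$ whatever the value of $k$. This contradicts Lemma \ref{count} and \eqref{gplus}.
\end{proof}

\begin{proposition}\label{axial}
Every solution of \eqref{Pb} depends only on $x_3$. If $b=0$, it is constant.
\end{proposition}
\begin{proof}
By Lemma \ref{refl}, a vertical plane through a maximum point of $u$ is a plane of symmetry. If there are two vertical planes of symmetry, then $\nabla u$ vanishes at the poles. Lemma \ref{refl} then applies to every vertical plane, and $u$ depends only on $x_3$.

Suppose there is just one such plane, say $\{x_2=0\}$. Then $X_3u$ has no zero in $\{x_2>0\}$, because the vertical plane through a zero would be another plane of symmetry. As $X_3u$ is odd in $x_2$, the product $x_2X_3u$ has a strict sign off $\{x_2=0\}$. But Lemma \ref{mult}(ii) gives
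$$\int x_2e^uX_3u=-\int x_1e^u=0,$$
a contradiction. When $b=0$ the argument applies to every axis.
\end{proof}

\section{Uniqueness with prescribed center of mass}
We now write $x$ for $x_3$ and put
$$x=\tanh t,\qquad b=\tanh\tau,\qquad y=\tanh(t-\tau)=\frac{x-b}{1-bx},\qquad\kappa=\lambda-3\in(-1,1].$$
Given a solution of \eqref{Pb}, we use the mass variable
$$\xi=-1+\int_{-1}^x\rho\,dx,$$
which is a smooth increasing diffeomorphism of $[-1,1]$. For $b=0$, the difference $x-\xi$ is a multiple of the auxiliary function used in \cite{FFGG,GW}. For functions of $x$ we set
$$\av f=\int f\rho=\frac12\int_{-1}^1f\,d\xi,\qquad I=\frac{d\xi}{dt}=(1-x^2)\rho .$$
The function $I$ is smooth on $[-1,1]$, positive inside, and has simple zeros at $\pm1$.

One integration of \eqref{Pb} gives $u_t=\lambda(x-\xi)$. Since $\partial_t\ln(1-bx)=y-x$ and $I_\xi=\partial_t\ln I$, we obtain
\begin{equation}\label{sys}
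I_\xi=\Lambda-\lambda\xi,\qquad\Lambda=\kappa x+y,\qquad Ix_\xi=1-x^2,\qquad Iy_\xi=1-y^2 .
\end{equation}
It follows that
\begin{equation}\label{prof}
\av\Lambda=0,\qquad I=\frac\lambda2(1-\xi^2)-\Phi,\qquad\Phi(\xi)=\int_\xi^1\Lambda\,d\xi .
\end{equation}
Also $(1-b^2)/(1-bx)=1+by$ and $(1-b^2)x/(1-bx)=b+y$. So the center of mass $(0,0,r)$ is given by $r=(b+\av y)/(1+b\av y)$, or
\begin{equation}\label{center}
\artanh r=\tau+\artanh\av y .
\end{equation}

\begin{lem}\label{lower}
For $-1<\xi<1$ we have $I<\frac\lambda2(1-\xi^2)$. Moreover,
$$I\ge\frac{\lambda-2}2(1-\xi^2)\quad\text{if }\kappa\le0,\qquad I\ge1-\xi^2\quad\text{if }\kappa>0 .$$
\end{lem}
\begin{proof}
As a function of $x$, $\Lambda$ is convex, with values $\pm(1+\kappa)$ at $\pm1$. So it changes sign exactly once, and $\Phi>0$ inside the interval.

Let $\kappa\le0$. Then $-(1-\kappa)\le\Lambda\le1+\kappa$, which gives
$$\Phi\le(1-\kappa)(1+\xi),\qquad\Phi\le(1+\kappa)(1-\xi).$$
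Averaging these with the weights $\frac{1-\xi}2$ and $\frac{1+\xi}2$, we get $\Phi\le1-\xi^2$.

Let $\kappa>0$ and $\eta=\Lambda/(1+\kappa)$. This is a convex combination of $x$ and $y$. Hence $|\eta|<1$ inside the interval, and $I\eta_\xi\le1-\eta^2$ by \eqref{sys}. Define
$$S=\frac1{1-\xi^2}\Big(1-\frac{I^2}{(1-\xi^2)^2}\Big),\qquad R_\sigma=\sqrt{1-\sigma(1-\xi^2)}\quad(0\le\sigma\le1).$$
We have to show that $S\le0$. We claim that if $\sigma=1$, or if $0\le\sigma<1$ and $S\le\sigma$ everywhere, then
\begin{equation}\label{barrier}
\int_\xi^1\eta\,d\xi\le\frac{1-\xi^2}{1+R_\sigma}.
\end{equation}
For $\sigma=1$ the right side is $1-|\xi|$, and the claim follows from $|\eta|\le1$ and $\av\eta=0$. In the other case $I\ge(1-\xi^2)R_\sigma$. The odd function $\eta_\sigma=\xi/R_\sigma$ satisfies
$$(\artanh\eta_\sigma)_\xi=\frac1{(1-\xi^2)R_\sigma}\ge\frac1I\ge(\artanh\eta)_\xi .$$
So $\eta_\sigma-\eta$ can change sign only from negative to positive. Its mean is zero, hence $\int_\xi^1\eta\le\int_\xi^1\eta_\sigma$. This is \eqref{barrier}.

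Insert \eqref{barrier} in \eqref{prof}. Since $1+\kappa\le2$ and $R_\sigma\le1$,
$$\frac I{1-\xi^2}\ge1+(1+\kappa)\Big(\frac12-\frac1{1+R_\sigma}\Big)\ge\frac{2R_\sigma}{1+R_\sigma}.$$
Equivalently,
\begin{equation}\label{improve}
S\le\sigma\,h(R_\sigma),\qquad h(R)=\frac{1+3R}{(1+R)^3}.
\end{equation}
The function $h$ decreases strictly from $h(0)=1$. Taking $\sigma=1$ gives $S\le h(|\xi|)$. Since $S$ is continuous and $S(0)=1-I(0)^2<1$, we get $\sup S<1$. If $\sigma=\sup S$ were positive, \eqref{improve} would give $\sigma\le\sigma h(\sqrt{1-\sigma})<\sigma$. Thus $S\le0$.
\end{proof}

Next we linearize. Let $\mathcal H$ be the space of square integrable functions of $x$ with $\av f=0$, with inner product $\av{f_1f_2}$. Let $\mathcal Gf\in\mathcal H$ be the solution $v$ of $-\Delta v=\rho f$. The operator $\mathcal G$ is compact and symmetric. Put $L=1-\lambda\mathcal G$. A function $\phi(x)$ solves the linearization of \eqref{Pb} exactly when $L(\phi-\av\phi)=0$.

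If $F(\xi)=\int_{-1}^\xi f\,d\xi$, then $I(\mathcal Gf)_\xi=-F$. Consequently
\begin{equation}\label{Q}
Q(f):=\av{fLf}=\av{f^2}-\lambda\av{F^2/I}.
\end{equation}
Write $\tilde x=x-\av x$ and $\tilde y=y-\av y$.

\begin{lem}\label{linear}
The operator $L$ is invertible, and
$$D:=\av{1-y^2}+\av{\tilde yL^{-1}\tilde y}<1-\av y^2 .$$
\end{lem}
\begin{proof}
The upper bound in Lemma \ref{lower} gives $Q(\xi)<\frac13-\frac12\av{1-\xi^2}=0$. So $L$ has a negative eigenvalue.

\emph{Case 1: $\kappa\le0$.} We claim that $Q(f)>0$ for every smooth nonzero $f\in\mathcal H$ with $\av{fy}=0$. The proof is a one-dimensional argument of Brascamp--Lieb type \cite{BL}. Write $F=IZ$, where $Z$ is smooth on $[-1,1]$. By \eqref{sys},
$$II_{\xi\xi}=\kappa(1-x^2)+1-y^2-\lambda I .$$
An integration by parts in \eqref{Q} therefore gives
$$Q(f)=\av{I^2Z_\xi^2}-\av{(\kappa(1-x^2)+1-y^2)Z^2}.$$
Use $y$ as the variable and set $N_0=I(1-y^2)$. Then
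$$2Q(f)\ge\int_{-1}^1N_0Z_y^2\,dy-\int_{-1}^1IZ^2dy .$$
The condition $\av{fy}=0$ says that $N(y)=\int_{-1}^yIZ\,dy$ vanishes at both endpoints, and it does so to second order.

Put $p=I_\xi-2y$. We have $(N_0)_y=Ip$ and
$$-p_y=1+\frac{\lambda I-\kappa(1-x^2)}{1-y^2}>1 .$$
Thus
$$0\le\int_{-1}^1I\Big(Z-\frac{pN}{N_0}\Big)^2dy=\int_{-1}^1\Big(IZ^2+p_y\frac{N^2}{N_0}\Big)dy,$$
which shows that $\int N^2/N_0\,dy<\int IZ^2dy$. By the Cauchy--Schwarz inequality,
$$\Big(\int IZ^2dy\Big)^2=\Big(\int NZ_y\,dy\Big)^2<\int IZ^2dy\int N_0Z_y^2\,dy .$$
This proves the claim.

Eigenfunctions of $L$ with nonpositive eigenvalue are smooth. By the claim, they span a space of dimension one. So $L$ has one negative eigenvalue, with eigenfunction $f_-$, and is invertible.

The smooth function $f_0=L^{-1}\tilde y$ is $Q$-orthogonal to the hyperplane $\{\av{fy}=0\}$, and $Q(f_0)=\av{f_0y}$. This number is not zero, by the claim. If it were positive, we could split $f_-$ into a multiple of $f_0$ and an element of the hyperplane, and obtain $Q(f_-)\ge0$. Hence it is negative, and $D<\av{1-y^2}\le1-\av y^2$.

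\emph{Case 2: $\kappa>0$.} Let $\av{f\xi}=0$, and expand $f=\sum_{n\ge2}f_n$ in Legendre polynomials of $\xi$. By Lemma \ref{lower},
$$\av{F^2/I}\le\av{F^2/(1-\xi^2)}=\sum_{n\ge2}\frac{\av{f_n^2}}{n(n+1)}\le\frac16\av{f^2}.$$
So $Q(f)\ge\frac13\av{f^2}$ on a hyperplane. By the min-max principle, $L$ has one negative eigenvalue and all others are at least $\frac13$. In particular $L$ is invertible and
\begin{equation}\label{three}
\av{fL^{-1}f}\le3\av{f^2}\quad\text{for all }f\in\mathcal H .
\end{equation}

Put $A_x=\av{1-x^2}$, $T_x=\av{\tilde x^2}$ and $G_{xx}=\av{\tilde xL^{-1}\tilde x}$, and define $A_y$, $T_y$, $G_{xy}$, $G_{yy}$ in the same way. For $f=I_\xi$ we have $F=I$ and $\mathcal Gf=-\xi$. Hence
$$LI_\xi=\Lambda=\kappa\tilde x+\tilde y .$$
Also $\av{I_\xi x}=-A_x$ and $\av{I_\xi y}=-A_y$ by \eqref{sys}. These facts give
$$\kappa G_{xx}+G_{xy}=-A_x,\qquad\kappa G_{xy}+G_{yy}=-A_y .$$
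Therefore $G_{yy}=D-A_y$, $\kappa G_{xy}=-D$ and $\kappa^2G_{xx}=D-\kappa A_x$.

Apply \eqref{three} to $f=\tilde y-\kappa\tilde x$. Since $x$ and $y$ both increase with $\xi$, we have $\av{\tilde x\tilde y}>0$, and so
\begin{equation}\label{fourD}
4D-A_y-\kappa A_x<3T_y+3\kappa^2T_x .
\end{equation}
Because $|y|\le1$, Lemma \ref{lower} yields
\begin{align*}
T_y&=\frac18\int_{-1}^1\!\int_{-1}^1\big(y(\xi)-y(\xi')\big)^2d\xi\,d\xi'
\le\frac14\int_{-1}^1\!\int_{-1}^1|y(\xi)-y(\xi')|\,d\xi\,d\xi'\\
&=\av{(1-\xi^2)y_\xi}\le\av{Iy_\xi}=A_y .
\end{align*}
Hence $A_y+3T_y\le2(A_y+T_y)=2(1-\av y^2)$, and the same holds for $x$. Now \eqref{fourD} and $\kappa\le1$ give
$$4D<2(1-\av y^2)+2(1-\av x^2).$$
Finally, $|\av y|=\kappa|\av x|\le|\av x|$ by \eqref{prof}. This completes the proof.
\end{proof}

\begin{lem}\label{compact}
Let $\lambda_0>2$ and $b_0<1$. The solutions of \eqref{Pb} with $\lambda_0\le\lambda\le4$, $0\le b\le b_0$ and $\int e^u=1$ are bounded in every $C^k(S^2)$.
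\end{lem}
\begin{proof}By Lemma \ref{lower}, $\xi_t\ge c(1-\xi^2)$ with a uniform $c>0$. If $t_0$ is the point where $\xi=0$, then $|\xi|\ge\tanh(c|t-t_0|)$. If $t_0\to\pm\infty$ along a sequence of solutions, then $\Lambda\mp(\lambda-2)\to0$ for each $\xi\in(-1,1)$. This contradicts $\av\Lambda=0$. So $t_0$ is bounded, and $u_t=\lambda(\tanh t-\xi)$ is bounded in $L^1(\RR)$. With the normalization, this bounds $u$ in $L^\infty$. Elliptic estimates give the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{axial} we may work with functions of $x$, taken modulo constants. By Lemma \ref{linear} and the implicit function theorem, the set of pairs $(\tau,u)$ that solve \eqref{Pb} is locally an analytic graph over $\tau\in[0,\infty)$. Its projection to $\tau$ is proper by Lemma \ref{compact}, so it is a covering map. There is one solution for $\tau=0$, hence exactly one for every $\tau$.

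Along this curve, write $\partial_\tau\rho=\rho f$ with $f\in\mathcal H$, the derivative being taken at fixed $x$. Up to additive constants, $f=\partial_\tau u-y$ and $\partial_\tau u=\lambda\mathcal Gf$. Thus $Lf=-\tilde y$, and
$$\frac{d}{d\tau}\av y=-\av{1-y^2}+\av{fy}=-D .$$
By \eqref{center} and Lemma \ref{linear},
$$\frac d{d\tau}\artanh r=1-\frac D{1-\av y^2}>0 .$$
We have $r=0$ at $b=0$. By \eqref{bbound}, $r\to1$ as $b\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Rotate so that $a=(0,0,|a|)$. By Lemma \ref{mult}, the critical points on $\MM_a$ are exactly the normalized solutions of \eqref{Pb} with $0\le b<1$ and $r(b)=|a|$. By Theorem \ref{T2} there is exactly one. It depends only on $x_3$, and it is zero if $a=0$.

For $\alpha>\frac12$ a minimizer exists, so it is $u_{\alpha,a}$. Now let $\alpha_j\downarrow\frac12$. By \eqref{bbound} and Lemma \ref{compact}, a subsequence of $u_{\alpha_j,a}$ converges in $C^2$ to a critical point of $J_{1/2}$ on $\MM_a$. The limit must be $u_{1/2,a}$. Passing to the limit in $J_{\alpha_j}(u)\ge J_{\alpha_j}(u_{\alpha_j,a})$ shows that $u_{1/2,a}$ is a minimizer. For every $\alpha\in[\frac12,1)$, any minimizer is a critical point, so the inequality is strict for $u\ne u_{\alpha,a}$.
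\end{proof}

\section{A final remark on the Onsager vortex}
For \eqref{Ons} the function in Lemma \ref{count} is $g=\lambda-2-2\gamma x_3$. The integral of $g^+$ grows linearly in $|\gamma|$, so the nodal count fails for large $|\gamma|$. Under a rotational symmetry we can instead pass to the quotient sphere and find the reflections by moving planes, in an integral form as in \cite{CLO}.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $x_3=\tanh t$ and let $\varphi$ be the longitude. The function $W=u-\lambda\ln\cosh t$ satisfies
$$W_{tt}+W_{\varphi\varphi}+H(t)e^W=0,\qquad H=Ce^{\gamma\tanh t}\cosh^{\lambda-2}t,\quad C>0 .$$
Here $(\ln H)'=\gamma(1-x_3^2)+(\lambda-2)x_3$. This polynomial has degree at most two, is negative at $x_3=-1$ and is positive at $x_3=1$. So $H$ decreases strictly up to some point $t_0$ and increases strictly afterwards.

Regard $\hat t=m(t-t_0)$ and $\hat\varphi=m\varphi$ as the same kind of coordinates on a second unit sphere, with points $\hat x$. Put $\mu=\lambda/m\le2$. The function $\hat u=W+\mu\ln\cosh\hat t$ is well defined and continuous on the whole of this sphere, and
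$$\Delta\hat u+\hat Ke^{\hat u}=\mu,\qquad\hat K=m^{-2}H\cosh^{2-\mu}\hat t .$$
Near a pole, $\hat K$ is comparable to the distance from the pole raised to the power $-2+2/m$. So $\hat K\in L^p$ for some $p>1$, and the equation holds across the poles in the sense of distributions. As a function of $\hat x_3$, $\hat K$ decreases strictly on $(-1,0]$ and increases strictly on $[0,1)$.

Fix an orthonormal basis $e,e',e_3$ and write
$$\hat x=\tanh s\;e+\sech s\,(\cos\vartheta\;e'+\sin\vartheta\;e_3).$$
Then $Y=\hat u-\mu\ln\cosh s$ satisfies
$$Y_{ss}+Y_{\vartheta\vartheta}+ke^Y=0,\qquad k=\hat K(\sech s\sin\vartheta)\cosh^{\mu-2}s .$$
The coefficient $k$ is even in $s$, and it decreases strictly in $|s|$ when $\sin\vartheta\ne0$.

For $c>0$ let the superscript $c$ denote composition with $s\mapsto2c-s$. The function $w_c=Y^c-Y$ is bounded and continuous on the half cylinder $\Sigma_c=\{s>c\}$, and it vanishes on the boundary. Hence
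\begin{equation}\label{green}
w_c(z)=\int_{\Sigma_c}G_c(z,z')\big(k^ce^{Y^c}-ke^Y\big)(z')\,dz',
\end{equation}
where $G_c$ is the Dirichlet Green function of $\Sigma_c$. It satisfies
$$0<G_c(z,z')\le C\big(1+s'-c+\ln^+|z-z'|^{-1}\big).$$
Almost everywhere in $\Sigma_c$ we have $k^c>k$. So the source in \eqref{green} is at least $-ke^Yw_c^-$, where $w_c^-=\max(-w_c,0)$. This gives
$$\sup w_c^-\le\varepsilon_c\sup w_c^-,\qquad\varepsilon_c=\sup_z\int_{\{w_c<0\}}G_c(z,z')\,ke^Ydz' .$$

On each set $\{s\ge c_0\}$ with $c_0>0$ we have $ke^Y\le C(c_0)e^{-2s}$. Thus $\varepsilon_c<1$ and $w_c\ge0$ for large $c$. Let $c_*\ge0$ be the infimum of the numbers beyond which $w_c\ge0$ holds, and suppose $c_*>0$. Then $w_{c_*}\ge0$ by continuity, and $w_{c_*}>0$ in $\Sigma_{c_*}$ by \eqref{green}. As $c\uparrow c_*$, the indicator of $\{w_c<0\}$ therefore tends to zero almost everywhere. By the Cauchy--Schwarz inequality and dominated convergence, $\varepsilon_c\to0$. This contradicts the definition of $c_*$.

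So $c_*=0$, and $\hat u(-s,\vartheta)\ge\hat u(s,\vartheta)$ for $s>0$. Replacing $e$ by $-e$ gives equality. Since $e\perp e_3$ was arbitrary, $\hat u$ is independent of $\hat\varphi$, and $u$ is independent of $\varphi$.
\end{proof}

It follows that a counterexample to Lin's conjecture could not be invariant under any nontrivial rotation about the axis. We do not know how to exclude such solutions for all $\gamma$.

\begin{thebibliography}{99}
\bibitem{Au} T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979).
\bibitem{BGJM} D. Bartolucci, C. Gui, A. Jevnikar, A. Moradifam, \emph{A singular Sphere Covering Inequality: uniqueness and symmetry of solutions to singular Liouville-type equations}, Math. Ann. 374 (2019).
\bibitem{Be} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. 8 (1955).
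\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).
\bibitem{CG} S.-Y. A. Chang, C. Gui, \emph{A sharp inequality on the exponentiation of functions on the sphere}, Comm. Pure Appl. Math. 76 (2023).
\bibitem{CY} S.-Y. A. Chang, P. C. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. 159 (1987).
\bibitem{CLO} W. Chen, C. Li, B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006).
\bibitem{FFGG} J. Feldman, R. Froese, N. Ghoussoub, C. Gui, \emph{An improved Moser--Aubin--Onofri inequality for axially symmetric functions on $S^2$}, Calc. Var. Partial Differential Equations 6 (1998).
\bibitem{GL} N. Ghoussoub, C.-S. Lin, \emph{On the best constant in the Moser--Onofri--Aubin inequality}, Comm. Math. Phys. 298 (2010).
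\bibitem{GLWY} C. Gui, T. Li, J. Wei, Z. Ye, \emph{A positive answer to the generalized Chang--Yang conjecture on $\mathbb S^N$}, arXiv:2608.13497.
\bibitem{GM} C. Gui, A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018).
\bibitem{GM2} C. Gui, A. Moradifam, \emph{Symmetry and rigidity results for the mean field equation and Hawking mass on $\mathbb S^2$}, arXiv:2605.15448.
\bibitem{GW} C. Gui, J. Wei, \emph{On a sharp Moser--Aubin--Onofri inequality for functions on $S^2$ with symmetry}, Pacific J. Math. 194 (2000).
\bibitem{KW} J. Kazdan, F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974).
\bibitem{Lin1} C.-S. Lin, \emph{Uniqueness of solutions to the mean field equations for the spherical Onsager vortex}, Arch. Ration. Mech. Anal. 153 (2000).
\bibitem{Lin2} C.-S. Lin, \emph{Topological degree for mean field equations on $S^2$}, Duke Math. J. 104 (2000).
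\bibitem{SSTW} Y. Shi, J. Sun, G. Tian, D. Wei, \emph{Uniqueness of the mean field equation and rigidity of Hawking mass}, Calc. Var. Partial Differential Equations 58 (2019).
\end{thebibliography}
\end{document}
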